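\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Symplectic resolutions of character varieties]
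{Projective symplectic resolutions of character varieties and
multiplicative quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, apart from the case of O'Grady type, every projective crepant
partial resolution of a multiplicative quiver variety containing a simple
module is obtained by varying the stability parameter. This determines the
projective symplectic resolutions and the $\Q$-factorial terminalizations of
the corresponding character varieties of punctured curves. For local systems
on the sphere with at least four punctures and fixed characteristic
polynomials, we identify the projective symplectic resolutions, in dimension
greater than two, with the chambers of an explicit hyperplane arrangement.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C_1,\ldots,C_n$ be conjugacy classes in $GL_r(\C)$. The character variety
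\begin{equation}\label{eq:char}
 \left\{(A_1,\ldots,A_n)\in\overline{C}_1\times\cdots\times\overline{C}_n
 \ \middle|\ A_1\cdots A_n=1\right\}/\!/GL_r(\C)
\end{equation}
of the $n$-punctured sphere is symplectic on its irreducible regular part.
It acquires singularities when reducible representations appear or when a
class is not closed. For fixed characteristic polynomials, M.~Inaba,
K.~Iwasaki and M.-H.~Saito \cite{IIS} in rank two, and M.~Inaba \cite{Inaba}
in any rank, resolved these singularities analytically by the
Riemann--Hilbert morphism. W.~Crawley-Boevey and P.~Shaw \cite{CBS} described
the tuples in (\ref{eq:char}) by modules over the multiplicative
preprojective algebra of a star-shaped quiver. D.~Yamakawa \cite{Yamakawa}
studied the moduli spaces $\cM_\theta$ of $\theta$-semistable modules, the
multiplicative quiver varieties, and related them to parabolic connections.
The variety (\ref{eq:char}) is $\cM_0$.

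T.~Schedler and A.~Tirelli studied in \cite{ST} when $\cM_0$ admits a
symplectic resolution. They obtained resolutions and terminalizations of the
form $\cM_\theta\to\cM_0$. It is then natural to ask for all of them, and in
particular whether there are others than these. For Nakajima quiver varieties
with indivisible dimension vector, G.~Bellamy, A.~Craw and T.~Schedler
\cite{BCS} proved that every projective crepant resolution is again a quiver
variety, extending \cite{BC} and \cite{BCRSW}. Those varieties are cones, so
that one point governs all the singularities. A character variety has in
general many unrelated singular points. D.~Kaplan and T.~Schedler \cite{KS}
showed how to glue local resolutions in such a situation, but the result need
not be projective. As far as we know, the projective resolutions have not been
determined.

Our main result is the following (Theorem \ref{thm:main}). Take any quiver, a
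dimension vector $\alpha$ and a parameter $q$. Let $X$ be the normalization of
a component of $\cM_0$ containing a simple module, and let $Y_\theta$ be the
normalization of the corresponding component of $\cM_\theta$. Assume the
numerical condition $(*)$ of \S\ref{sec:def}, which is automatic if $\alpha$
is indivisible. Then {\em every projective crepant partial resolution of $X$
is one of the $Y_\theta$}, and the $\Q$-factorial terminalizations are exactly
the $Y_\theta$ with $\theta$ generic. The same is true over any Zariski open
subset of $X$.

In the setting of \cite{IIS} and \cite{Inaba} on the sphere, we obtain a list
without repetitions (Theorem \ref{thm:count}). Fix the eigenvalues
$\xi_{i1},\ldots,\xi_{ir}$ of each $A_i$, with equal ones listed
consecutively, and assume $n\geq4$, $r\geq2$ and $(r,n)\neq(2,4)$. Then the
projective symplectic resolutions correspond bijectively to the chambers into
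which the cone
\[
 \Bigl\{(w_{ij})\in\R^{nr}\ \Bigm|\ \sum_j w_{ij}=0,\quad
 w_{ij}<w_{i,j+1}\ \text{if}\ \xi_{ij}=\xi_{i,j+1}\Bigr\}
\]
is cut by the hyperplanes $\sum_i\sum_{j\in J_i}w_{ij}=0$. Here
$J_1,\ldots,J_n$ run over the nonempty proper subsets of $\{1,\ldots,r\}$ of
a common cardinality with $\prod_i\prod_{j\in J_i}\xi_{ij}=1$.

For example, take $r=2$, an even $n\geq6$ and traceless $A_i\in SL_2(\C)$.
Gluing gives $2^{2^{n-2}}$ proper symplectic resolutions, and the theorem
shows that at most $2^{n^2}$ of them are projective.

The proof follows the pattern of \cite{BM}, \cite{BC} and \cite{BCS}: we
express an ample class of the unknown resolution by a stability parameter and
move towards it. The first step rests on the theorem of K.~McGerty and
T.~Nevins \cite{MN} on pure cohomology (\S\ref{sec:taut}). In the second step
(\S\ref{sec:wall}) we deform $q$, so that the wall disappears from the nearby
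fibers. This avoids any analysis of the strictly semistable modules on the
wall. The idea of comparing birational symplectic varieties through a common
deformation is due to D.~Huybrechts \cite{Huybrechts}.

The condition $(*)$ excludes the case of O'Grady type, where no $Y_\theta$ is
expected to be terminal. We do not treat this case.

\section{Definition and properties of the varieties $Y_\theta$}\label{sec:def}

All varieties are over $\C$. Let $Q$ be a finite quiver with vertex set $I$.
Loops are allowed. Let $\overline{Q}$ be its double, with involution
$a\mapsto a^*$, and put $\epsilon(a)=1$, $\epsilon(a^*)=-1$ for $a\in Q$.
Fix a total order on the arrows of $\overline{Q}$. For $\gamma\in\Z^I$ and
$q\in(\C^\times)^I$ we set
\[
 p(\gamma):=1-\sum_{i\in I}\gamma_i^2+\sum_{a\in Q}\gamma_{t(a)}\gamma_{h(a)},
 \qquad q^\gamma:=\prod_{i\in I}q_i^{\gamma_i}.
\]
Take $\alpha\in\Z_{>0}^I$ and $q$ with $q^\alpha=1$, and put
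$G:=\prod_iGL_{\alpha_i}(\C)$. Let $\Rep^\circ$ be the affine variety of
representations $x$ of $\overline{Q}$ of dimension $\alpha$ for which all
$1+x_ax_{a^*}$ are invertible. Consider
\[
 \Phi\colon\Rep^\circ\longrightarrow G,\qquad
 \Phi(x)_i:=\prod_{a\in\overline{Q},\,h(a)=i}(1+x_ax_{a^*})^{\epsilon(a)}.
\]
The points of $\Phi^{-1}(q)$ are the modules of dimension $\alpha$ over the
multiplicative preprojective algebra $\Lambda^q$ of \cite{CBS}. Taking
determinants shows that the dimension vector $\gamma$ of any
$\Lambda^q$-module satisfies $q^\gamma=1$.

\begin{Definition}
Put $\Theta:=\{\theta\in\Q^I\mid\theta\cdot\alpha=0\}$. For
$\theta\in\Theta$, a module $M$ with $\theta\cdot\dim M=0$ is
$\theta$-semistable (resp.\ $\theta$-stable) if $\theta\cdot\dim N\leq0$
(resp.\ $<0$) for every submodule $0\neq N\subsetneq M$. A {\em wall} is a
hyperplane $\gamma^\perp\subset\Theta$, where $0\leq\gamma\leq\alpha$,
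$q^\gamma=1$ and $\gamma\notin\Q\alpha$. We call $\theta$ {\em generic} if it
lies on no wall. The walls divide the generic parameters into finitely many
{\em chambers}.
\end{Definition}

Let $\cM_\theta$ be the reduced GIT quotient of the $\theta$-semistable part
of $\Phi^{-1}(q)$ (cf.\ \cite{King}), and $\cM^s_\theta$ its stable locus.
The variety $\cM_\theta$ is projective over the affine variety $\cM_0$. For
generic $\theta$ it depends only on the chamber of $\theta$. If $\theta_0$
lies in the closure of this chamber, there is a projective morphism
$\cM_\theta\to\cM_{\theta_0}$.

We use the following standard facts (cf.\ \cite{CBS}, \cite{VdB},
\cite{Yamakawa}). As a morphism to $\{g\in G\mid\prod_i\det g_i=1\}$, the map
$\Phi$ is smooth at each representation having only scalar endomorphisms. The
variety $\cM^s_\theta$ is smooth of pure dimension $2p(\alpha)$, and it
carries a symplectic form, whose restriction to the locus of simple modules
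does not depend on $\theta$.

\begin{Definition}
Assume that there is a simple module of dimension $\alpha$, and fix a
connected component $X^\circ$ of $\cM^s_0$. A simple module is stable for
every $\theta$, so $X^\circ$ is open in each $\cM_\theta$. We denote by
$Y_\theta$ the normalization of the closure of $X^\circ$ in $\cM_\theta$, and
by $U_\theta\subset Y_\theta$ the inverse image of $\cM^s_\theta$. We put
$X:=Y_0$.
\end{Definition}

Thus $U_\theta$ is a connected component of $\cM^s_\theta$, and
$Y_\theta\to X$ is projective and birational.

Let $m$ be the largest integer such that $\alpha=m\beta$ with $\beta\in\Z^I$
and $q^\beta=1$. The vectors $\gamma\in\Z^I\cap\Q\alpha$ with $q^\gamma=1$
are the multiples of $\beta$. Throughout the paper we assume
\[
 (*)\qquad m=1,\qquad\text{or}\qquad
 p(\beta)\geq2\ \text{ and }\ (m,p(\beta))\neq(2,2).
\]
The case $(m,p(\beta))=(2,2)$ is what we call O'Grady type.

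\begin{Proposition}\label{prop:terminal}
For generic $\theta$, the complement of $U_\theta$ in $Y_\theta$ has
codimension at least $4$, and it is empty if $m=1$. The variety $Y_\theta$ is
then terminal. For every $\eta\in\Theta$, the canonical divisor of $Y_\eta$ is
trivial and $Y_\eta\to X$ is crepant.
\end{Proposition}

\begin{proof}
Let $\theta$ be generic. A point of $\cM_\theta\setminus\cM^s_\theta$ is a
direct sum of $s\geq2$ stable modules of dimensions
$k_1\beta,\ldots,k_s\beta$ with $\sum k_j=m$. There is none if $m=1$.
Otherwise put $c:=p(\beta)-1\geq1$, so that $p(k\beta)=1+ck^2$. The direct
sums of a given type form a set of dimension at most $\sum_j2p(k_j\beta)$, and
\[
 p(\alpha)-\sum_jp(k_j\beta)=1-s+2c\sum_{i<j}k_ik_j .
\]
For $s\geq3$ this is at least $(s-1)^2\geq4$. For $s=2$ it is
$2ck_1k_2-1$, which is at least $3$ by $(*)$. This proves the first assertion.

By \cite{Flenner}, a $2$-form on the smooth locus of a normal variety extends
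to any resolution if the singular locus has codimension at least $4$. So
$Y_\theta$ has symplectic singularities. A variety with symplectic
singularities and with singular locus of codimension at least $4$ is terminal
by \cite{Namikawa}.

Given $\eta$, choose a generic $\theta$ whose chamber has $\eta$ in its
closure. The morphisms $Y_\theta\to Y_\eta\to X$ are proper and birational, so
they are isomorphisms over the points of codimension one of their targets.
Hence the top power of the symplectic form trivializes the canonical sheaves
of all three varieties.
\end{proof}

\begin{Definition}
Let $V\subset X$ be a nonempty Zariski open subset. A {\em crepant model} of
$V$ is a projective birational morphism $f\colon Z\to V$ with $Z$ normal and
$K_Z=f^*K_V$. It is a {\em $\Q$-factorial terminalization} if $Z$ is
$\Q$-factorial and terminal. We write $Y_\theta|_V$ for the inverse image of
$V$ in $Y_\theta$.
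\end{Definition}

Models are always compared by isomorphisms over $V$. The projective
symplectic resolutions of $V$ are its smooth crepant models. Every crepant
model has canonical singularities, so it is dominated by a $\Q$-factorial
terminalization \cite[Corollary 1.4.3]{BCHM}. The exceptional divisors of a
terminal crepant model are exactly the exceptional divisorial valuations of
discrepancy zero over $V$. So any two terminal crepant models are isomorphic
in codimension one.

\section{Tautological line bundles}\label{sec:taut}

An element $\zeta\in\Theta\cap\Z^I$ gives a character of $G/\C^\times$, and
so a line bundle $L_\zeta$ on each $U_\theta$. Its restriction to $X^\circ$
does not depend on $\theta$. We extend this linearly to $\zeta\in\Theta$, and
for generic $\theta$ we regard $L_\zeta$ as a $\Q$-Weil divisor class on
$Y_\theta$. We choose the sign of the character as in the construction of the
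GIT quotient. Then, for $\theta_0$ in the closure of the chamber of $\theta$,
\begin{equation}\label{eq:ample}
 \text{$L_{\theta_0}$ is the pullback to $Y_\theta$ of an ample
 $\Q$-line bundle on $Y_{\theta_0}$.}
\end{equation}
Since a chamber spans $\Theta$, every $L_\zeta$ is $\Q$-Cartier on $Y_\theta$.

The pure part of the rational cohomology of a smooth variety $W$ is the image
of the cohomology of a smooth compactification. It contains the class of every
divisor. McGerty and Nevins proved in \cite{MN} that, for a connected open
subset $W$ of $\cM^s_\theta$, the pure part is generated as a $\Q$-algebra by
the tautological characteristic classes. In degree two this gives:
\begin{equation}\label{eq:MN}
 \begin{array}{c}
 \text{for every $\Q$-divisor $D$ on $W$ there is $\zeta\in\Theta$}\\
 \text{such that $c_1(D)=c_1(L_\zeta)$ in $H^2(W,\Q)$.}
 \end{array}
\end{equation}

\begin{Proposition}\label{prop:span}
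Let $\theta$ be generic and let $Y'\to V$ be a $\Q$-factorial terminalization.
Denote by $L'_\zeta$ the strict transform on $Y'$ of the class $L_\zeta$ on
$Y_\theta|_V$. Then every $\Q$-divisor $D$ on $Y'$ is numerically equivalent
over $V$ to $L'_\zeta$ for some $\zeta\in\Theta$.
\end{Proposition}

\begin{proof}
There is an open subset $W\subset Y'$, with complement of codimension at least
two, which is identified with an open subset of $U_\theta$. By (\ref{eq:MN})
we can choose $\zeta$ so that $F:=D-L'_\zeta$ has class zero in $H^2(W,\Q)$.
Take a projective resolution $g\colon\tilde{Y}\to Y'$ which is an isomorphism
over $W$. The kernel of $H^2(\tilde{Y},\Q)\to H^2(W,\Q)$ is spanned by the
classes of the prime divisors in $\tilde{Y}\setminus W$, and these are
$g$-exceptional. So $c_1(g^*F)=c_1(E)$ for a $g$-exceptional $\Q$-divisor $E$.
Then $E$ has degree zero on all curves contracted by $g$, and $E=0$ by the
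negativity lemma \cite[Lemma 3.39]{KM}. Hence $F$ has degree zero on every
complete curve in $Y'$.
\end{proof}

\begin{Corollary}\label{cor:factorial}
For generic $\theta$, $Y_\theta|_V$ is a $\Q$-factorial terminalization of $V$.
\end{Corollary}

\begin{proof}
Take a $\Q$-factorial terminalization $Y'$ of $V$ with a morphism
$h\colon Y'\to Y_\theta|_V$. It is an isomorphism in codimension one, so
$L'_\zeta=h^*L_\zeta$. By Proposition \ref{prop:span}, a divisor on $Y'$ which
is ample over $V$ is numerically a pullback by $h$. So $h$ contracts no curve
and is an isomorphism.
\end{proof}

\section{Crossing a wall}\label{sec:wall}

Let $\theta^+$ and $\theta^-$ be generic, and let $\theta_0\in\Theta$ lie in
the closures of both chambers. We have projective birational morphisms
\[
 Y_{\theta^+}\xrightarrow{\ c^+\ }Y_{\theta_0}\xleftarrow{\ c^-\ }Y_{\theta^-}.
\]
The varieties $Y_{\theta^\pm}$ have the same points of codimension one. The
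two modules parametrized by such a point may be different, so the line bundles
$L_\zeta$ on the two sides need not agree there.

\begin{Proposition}\label{prop:wall}
Let $E$ be a prime divisor on $Y_{\theta^+}$ which is not contracted by $c^+$,
and let $\zeta\in\Theta\cap\Z^I$. Then the identification over $X^\circ$ of
the line bundles $L_\zeta$ on $U_{\theta^+}$ and on $U_{\theta^-}$ extends to
an isomorphism at the generic point of $E$.
\end{Proposition}

\begin{proof}
We may assume $\Theta\neq0$. Let $T$ be the connected component of
$\{q'\in(\C^\times)^I\mid (q')^\alpha=1\}$ containing $q$. For
$\gamma\notin\Q\alpha$ the function $(q')^\gamma$ is not constant on $T$. So
there is a smooth irreducible affine curve $B\subset T$ through $q$ such that
\[
 (q')^\gamma\neq1\qquad
 \text{for all $q'\in B\setminus\{q\}$ and all $0\leq\gamma\leq\alpha$ with
 $\gamma\notin\Q\alpha$.}
\]
Over $B\setminus\{q\}$ every submodule has dimension vector in $\Q\alpha$.
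Hence, for any $\theta\in\Theta$, all modules over $B\setminus\{q\}$ are
$\theta$-semistable, and the $\theta$-stable ones are the simple ones.

Let $\cM_\theta(B)$ be the GIT quotient of $\Phi^{-1}(B)$. Its stable locus
$\cM^s_\theta(B)$ is smooth over $B$, with fiber $\cM^s_\theta$ over $q$. Let
$\cX^\circ$ be the connected component of $\cM^s_0(B)$ containing $X^\circ$,
and $\cU^\pm$ the connected component of $\cM^s_{\theta^\pm}(B)$ containing
$\cX^\circ$. Since $\cU^\pm$ is irreducible, its locus of simple modules is
$\cX^\circ$. Moreover $U_{\theta^\pm}$ is a connected component of the fiber
of $\cU^\pm$ over $q$.

Let $\cZ$ be the normalization of the closure of $\cX^\circ$ in
$\cM_{\theta_0}(B)$. Over all of $B$, a $\theta^\pm$-semistable module is
$\theta_0$-semistable. As $\cU^\pm$ is smooth, we get birational morphisms
\[
 g^\pm\colon\cU^\pm\longrightarrow\cZ
\]
which are the identity on $\cX^\circ$. The closure of $X^\circ$ in $\cZ$ is
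finite and birational over its closure in $\cM_{\theta_0}$. So the inclusion
of $X^\circ$ extends to a finite morphism $\nu\colon Y_{\theta_0}\to\cZ$, and
$g^\pm=\nu\circ c^\pm$ on $U_{\theta^\pm}$.

Let $y^+$ be the generic point of $E$, and $y^-$ the corresponding point of
$Y_{\theta^-}$. By Proposition \ref{prop:terminal}, $y^\pm\in U_{\theta^\pm}$.
By assumption $c^+(y^+)=c^-(y^-)$ is a point of codimension one of
$Y_{\theta_0}$, so $c^\pm$ is an isomorphism near $y^\pm$. Let $z\in\cZ$ be
the image of this point under $\nu$. Then $y^\pm$ is isolated in
$(g^\pm)^{-1}(z)$. Since $\cZ$ is normal, Zariski's main theorem gives
\[
 \cO_{\cU^+,y^+}=\cO_{\cZ,z}=\cO_{\cU^-,y^-}=:R
\]
inside the function field of $\cX^\circ$. The ring $R$ is regular of
dimension two.

A non-closed point of $\Spec R$ either lies over the generic point of $B$ or
is the generic point of $X^\circ$. In both cases it belongs to $\cX^\circ$.
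The character $\zeta$ defines line bundles on $\cU^+$ and $\cU^-$ which agree
on $\cX^\circ$. So their pullbacks to $\Spec R$ are identified outside the
closed point. This point has codimension two, and the identification extends
to an isomorphism on $\Spec R$. Its restriction to the fiber over $q$ is the
required isomorphism.
\end{proof}

\section{Classification of crepant models}

\begin{Theorem}\label{thm:main}
Assume $(*)$, and let $V\subset X$ be a nonempty Zariski open subset.
\begin{itemize}
\item[(1)] The crepant models of $V$ are exactly the $Y_\eta|_V$ with
$\eta\in\Theta$.
\item[(2)] The $\Q$-factorial terminalizations of $V$ are exactly the
$Y_\theta|_V$ with $\theta$ generic. If $m=1$, they are smooth, and they are
exactly the projective symplectic resolutions of $V$.
\item[(3)] Let $Y'$ be a $\Q$-factorial terminalization of $V$ and $\Gamma_1$
a chamber. Then there are chambers $\Gamma_2,\ldots,\Gamma_s$ and points
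$\theta_j\in\overline{\Gamma}_j\cap\overline{\Gamma}_{j+1}$ $(1\leq j<s)$ such
that $Y_{\Gamma_j}|_V\to Y_{\theta_j}|_V$ contracts no divisor and
$Y'\cong Y_{\Gamma_s}|_V$.
\end{itemize}
Here $Y_\Gamma$ stands for $Y_\theta$ with $\theta\in\Gamma$.
\end{Theorem}

\begin{proof}
All varieties will be restricted to $V$, and we omit $|_V$. By Proposition
\ref{prop:terminal} and Corollary \ref{cor:factorial}, the varieties listed in
(1) and (2) have the stated properties. It remains to show that there are no
others, and to prove (3).

Let $Z\to V$ be a crepant model, and take a $\Q$-factorial terminalization
$f\colon Y'\to V$ which dominates $Z$. Fix $\theta\in\Gamma_1$ and define
$L'_\zeta$ as in Proposition \ref{prop:span}. Let $D$ be the pullback to $Y'$
of a divisor on $Z$ which is ample over $V$. By that proposition, $D$ is
numerically equivalent over $V$ to some $L'_\eta$. Since $K_{Y'}$ is trivial
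and $f$ is birational, the relative base point free theorem
\cite[Theorem 3.24]{KM} shows that the $f$-nef class $L'_\eta$ is
$f$-semiample. It has degree zero on the same curves as $D$. Hence
\begin{equation}\label{eq:proj}
 Z\cong\Proj_V\bigoplus_{l\geq0}f_*\cO_{Y'}(lkL'_\eta)
\end{equation}
for sufficiently divisible $k$.

Put $\theta(t):=(1-t)\theta+t\eta$. Since $\theta$ is generic, there are
rational numbers $0=t_0<t_1<\cdots<t_s=1$ such that $\theta(t)$ lies in one
chamber $\Gamma_j$ for $t_{j-1}<t<t_j$. Put $\theta_j:=\theta(t_j)$ and
$Y_j:=Y_{\Gamma_j}$. We prove by induction on $j$ that
\[
 (\mathrm{H}_j)\qquad
 \text{for all $\zeta$, the class $L_\zeta$ on $Y_j$ is the strict transform
 of $L'_\zeta$.}
\]
The assertion $(\mathrm{H}_1)$ is the definition of $L'_\zeta$.

Assume $(\mathrm{H}_j)$ with $j<s$. We claim that
$c\colon Y_j\to Y_{\theta_j}$ contracts no divisor. For this we may assume
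that $V$ is affine. Take a smooth open subset $W$ common to $Y_j$, $Y_\theta$
and $Y'$, whose complement has codimension at least two in each of them. Take
$k$ sufficiently divisible. Since $t_j<1$, the line bundle $k(1-t_j)L_\theta$
is very ample on $Y_\theta$. The line bundle $kt_jL'_\eta$ is generated by its
sections on $Y'$. So the products of their sections separate the points of
$W$. By $(\mathrm{H}_j)$ these products are sections of the line bundle
$kL_{\theta_j}$ of $Y_j$ over $W$, and they extend to $Y_j$ by normality. By
(\ref{eq:ample}), $kL_{\theta_j}$ is trivial on every curve contracted by $c$.
Therefore no such curve meets $W$, and the claim follows.

Now Proposition \ref{prop:wall} applies to every prime divisor of $Y_j$. So
the class $L_\zeta$ on $Y_{j+1}$ is the strict transform of the class
$L_\zeta$ on $Y_j$, and $(\mathrm{H}_{j+1})$ holds.

The parameter $\eta$ lies in the closure of $\Gamma_s$. By (\ref{eq:ample}),
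$Y_\eta$ is the relative $\Proj$ of the section algebra of $kL_\eta$ on $Y_s$.
By $(\mathrm{H}_s)$ this is the algebra in (\ref{eq:proj}). Hence
$Z\cong Y_\eta$, which proves (1).

Finally suppose that $Z=Y'$. Then $Y_s\to Y_\eta\cong Y'$ is a projective
birational morphism onto a $\Q$-factorial variety which contracts no divisor.
Such a morphism is an isomorphism. This proves (2) and (3).
\end{proof}

\begin{Remark}
In particular, every crepant model of a Zariski open subset of $X$ extends to
a crepant model of $X$, and the number of $\Q$-factorial terminalizations is
at most the number of chambers.
\end{Remark}

\section{Character varieties of the punctured sphere}

Take conjugacy classes $C_1,\ldots,C_n$ in $GL_r(\C)$, and write the minimal
polynomial of $C_i$ as $\prod_{j=1}^{d_i}(x-\xi_{ij})$. Let $Q$ be the
star-shaped quiver with center $0$ and legs
$0\leftarrow[i,1]\leftarrow\cdots\leftarrow[i,d_i-1]$. For $A_i\in C_i$ put
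\[
 \alpha_0:=r,\quad \alpha_{ij}:=\rank\prod_{l\leq j}(A_i-\xi_{il}),\qquad
 q_0:=\prod_i\xi_{i1}^{-1},\quad q_{ij}:=\xi_{ij}/\xi_{i,j+1}.
\]
We recall the dictionary of \cite[\S8]{CBS} and \cite[\S4]{Yamakawa}. Let $M$
be a $\Lambda^q$-module. Put $M_{i0}:=M_0$ and $M_{id_i}:=0$, and denote the
inward maps by $a_{ij}\colon M_{ij}\to M_{i,j-1}$. The relations say that
\[
 A_i:=\xi_{ij}(1+a_{ij}^*a_{ij})=\xi_{i,j+1}(1+a_{i,j+1}a_{i,j+1}^*)
\]
is a well-defined operator on $M_{ij}$, only the second expression being used
for $j=0$, and that $A_1\cdots A_n=1$ on $M_0$. The operator $A_i$ commutes
with the maps of the $i$-th leg. A module with all $a_{ij}$ injective is the
same as a tuple $(A_i)$ on $M_0$ with product one, together with filtrations
satisfying $(A_i-\xi_{ij})M_{i,j-1}\subset M_{ij}$. We call such a module a
{\em filtered tuple}. The simple modules of dimension $\alpha$ correspond to
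the irreducible tuples with $A_i\in C_i$, and $\cM_0$ is the variety
(\ref{eq:char}) with its reduced structure. So Theorem \ref{thm:main} gives
the following.

\begin{Corollary}
Let $X$ be the normalization of a component of $(\ref{eq:char})$ containing an
irreducible tuple with $A_i\in C_i$, and assume $(*)$. Then the crepant models
of $X$ are the $Y_\eta$ with $\eta\in\Theta$. Every projective symplectic
resolution of $X$ is $Y_\theta$ for a generic $\theta$.
\end{Corollary}

\begin{Remark}
Deciding whether such a tuple exists is the Deligne--Simpson problem; see
\cite{CBS} and \cite{Hennecart}. A character variety of a punctured curve of
genus $g$ is an open subset of $\cM_0$ for the quiver obtained by adding $g$
loops at the center (cf.\ \cite{ST}). So Theorem \ref{thm:main} applies to it
as well.
\end{Remark}

From now on we fix only the characteristic polynomials
$\prod_{j=1}^r(x-\xi_{ij})$ of the $A_i$, where $\prod_{i,j}\xi_{ij}=1$. Thus
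each $C_i$ is regular, $d_i=r$, $\alpha_{ij}=r-j$ and $m=1$. For each $i$ we
list equal eigenvalues consecutively. We assume
\[
 n\geq4,\qquad r\geq2,\qquad (r,n)\neq(2,4).
\]
The variety (\ref{eq:char}) is then irreducible, since by \cite{Inaba} it is
the image of an irreducible moduli space of parabolic connections under the
Riemann--Hilbert morphism. Let $X$ be its normalization.

\begin{Definition}
A {\em resonance} is a tuple $J=(J_1,\ldots,J_n)$ of subsets of
$\{1,\ldots,r\}$ of the same cardinality $k$, $0<k<r$, such that
$\prod_i\prod_{j\in J_i}\xi_{ij}=1$. We put
$\ell_J(w):=\sum_i\sum_{j\in J_i}w_{ij}$ and
\[
 \cD:=\Bigl\{(w_{ij})\in\R^{nr}\ \Bigm|\ \sum_jw_{ij}=0\ \text{for all $i$},
 \quad w_{ij}<w_{i,j+1}\ \text{if}\ \xi_{ij}=\xi_{i,j+1}\Bigr\}.
\]
\end{Definition}

We identify the rational $w$ such that $\sum_jw_{ij}=0$ for all $i$ with the
elements of $\Theta$ by
\[
 w\cdot\gamma:=\sum_{i=1}^n\sum_{j=1}^rw_{ij}(\gamma_{i,j-1}-\gamma_{ij}),
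 \qquad \gamma_{i0}:=\gamma_0,\quad\gamma_{ir}:=0.
\]
The coordinate of $w$ at the vertex $[i,j]$ is $w_{i,j+1}-w_{ij}$. For a
resonance $J$, define $\gamma_J$ by $(\gamma_J)_0=k$ and
$(\gamma_J)_{ij}=\#\{l\in J_i\mid l>j\}$. Then $w\cdot\gamma_J=\ell_J(w)$, and
$\alpha-\gamma_J$ is the vector of the complementary resonance. If we put
$p_k:=nk(k-1)/2-k^2+1$, then $p(\alpha)=p_r$, $p(\gamma_J)=p_k$ and
\begin{equation}\label{eq:gap}
 p_r-p_k-p_{r-k}=(n-2)k(r-k)-1\geq2.
\end{equation}

\begin{Theorem}\label{thm:count}
The assignment $w\mapsto Y_w$ induces a bijection from the set of connected
components of
\[
 \cD\setminus\bigcup_{J\ \mathrm{resonance}}\{\ell_J=0\}
\]
to the set of isomorphism classes of projective symplectic resolutions of $X$.
\end{Theorem}

We need two lemmas.

\begin{Lemma}\label{lem:exist}
\begin{itemize}
\item[(1)] Fix $n$ characteristic polynomials of degree $k\geq1$ whose roots
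have product one. Then there is an irreducible tuple of regular matrices with
these polynomials and with product one. The simple modules are dense among the
modules of the corresponding dimension vector, and the character variety has
dimension $2p_k$.
\item[(2)] Suppose that an eigenvalue of $C_i$ has multiplicity $\mu\geq2$.
Replace its Jordan block by two blocks of sizes $\mu-1$ and $1$. Then the
irreducible tuples in the resulting classes form, up to conjugation, a
nonempty variety of dimension $2p_r-2$.
\end{itemize}
\end{Lemma}

\begin{proof}
The case $k=1$ is trivial. In the other cases, let $\alpha'$ be the dimension
vector attached to the classes in question. In (2) we list the chosen
eigenvalue first. The legs of $\alpha'$ are $(k-1,\ldots,1)$ in (1). In (2)
they are $(r-1,\ldots,1)$, except for one leg $(r-2,\ldots,1)$, which is empty
if $r=2$. By our assumptions on $n$ and $r$, twice each coordinate is at most
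the sum of its neighbors. So $\alpha'$ is in the fundamental region.

By \cite[Theorem 8.1]{CB} with $\lambda=0$, a vector $\alpha'$ in the
fundamental region satisfies
\begin{equation}\label{eq:sigma}
 p(\alpha')>p(\beta_1)+\cdots+p(\beta_s)
\end{equation}
for every decomposition into $s\geq2$ positive roots, except in the following
cases: $\alpha'$ is a proper multiple of the minimal imaginary root $\delta$
of an extended Dynkin quiver; two adjacent coordinates equal $1$; or the
removal of an arrow ending or starting at a coordinate $1$ cuts off, on its
other side, such a proper multiple of $\delta$. None of these occurs here,
because at least three legs are nonempty, and each decreases strictly from the
center and ends with $1$.

By \cite[Theorems 1.1 and 1.11]{CBS}, the inequalities (\ref{eq:sigma}) imply
that an irreducible tuple in the given classes exists and that the simple
modules are dense. Their moduli space has dimension $2p(\alpha')$, which is
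$2p_k$ in (1) and $2p_r-2$ in (2).
\end{proof}

In particular, $\cM_w$ is irreducible for every $w$, and $Y_w=\cM_w$ for
generic $w$.

\begin{Lemma}\label{lem:stable}
Let $w\in\cD$ be rational.
\begin{itemize}
\item[(1)] A filtered tuple $M$ with $w\cdot\dim M=0$ is $w$-stable if the
tuple $(A_i)$ is irreducible.
\item[(2)] If no $\ell_J(w)$ vanishes, then the set of $w$-semistable modules
of dimension $\alpha$ depends only on the signs of the $\ell_J(w)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $N\neq0$ be a module with $N_0=0$. On $N_{ij}$, the operator
$\prod_{l\leq j}(A_i-\xi_{il})$ factors through $N_0$, and
$\prod_{l>j}(A_i-\xi_{il})$ factors through $N_{ir}$. So both vanish. If
$N_{ij}\neq0$, the two polynomials have a common root, and then
$\xi_{ij}=\xi_{i,j+1}$ by our ordering. Hence
\begin{equation}\label{eq:leg}
 w\cdot\dim N>0.
\end{equation}

(1) Let $0\neq M'\subsetneq M$. Since the $a_{ij}$ are injective,
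$M'_0\neq0$, and so $M'_0=M_0$. Applying (\ref{eq:leg}) to $M/M'$, we get
$w\cdot\dim M'<0$.

(2) The kernels of the composite maps $M_{ij}\to M_0$ form a submodule which
vanishes at the center. So (\ref{eq:leg}) shows that a semistable module is a
filtered tuple. Let $M'$ be a submodule of a filtered tuple $M$ of dimension
$\alpha$, and define $M''\supset M'$ by $M''_{ij}:=M'_0\cap M_{ij}$. By
(\ref{eq:leg}), $w\cdot\dim M'\leq w\cdot\dim M''$. So it suffices to test
semistability on the submodules $M''$. Their dimension vectors are $0$,
$\alpha$, or $\gamma_J$ for a resonance $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:stable} (2), $Y_w$ is constant on the rational points of
each component. Each component contains generic points, so the assignment is
well defined.

We prove that it is surjective. The facets of $\cD$ lie on walls, because
$q_{ij}=1$ when $\xi_{ij}=\xi_{i,j+1}$. Let $\Gamma\subset\cD$ be a chamber,
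and let $w^0\in\overline{\Gamma}$ lie on the boundary of $\cD$, say
$w^0_{ij}=w^0_{i,j+1}$ and $\xi_{ij}=\xi_{i,j+1}$. We claim that
$Y_\Gamma\to Y_{w^0}$ contracts a divisor.

Take a tuple as in Lemma \ref{lem:exist} (2) for the eigenvalue $\xi_{ij}$. We
can make it a filtered tuple of dimension $\alpha$ in such a way that $A_i$ is
scalar on the plane $M_{i,j-1}/M_{i,j+1}$. Indeed, it is enough to place the
eigenvector of the block of size one at the $j$-th step. Letting $M_{ij}$ vary
between $M_{i,j+1}$ and $M_{i,j-1}$, we get a family of pairwise
non-isomorphic modules over $\BP^1$. They are stable by Lemma
\ref{lem:stable} (1). The degree of $L_{w^0}$ on this curve is
$\pm(w^0_{i,j+1}-w^0_{ij})=0$, so the curve is contracted. These curves sweep
out a set of dimension $2p_r-1$, which proves the claim.

Now apply Theorem \ref{thm:main} (3) to a projective symplectic resolution
$Y'$, starting from a chamber $\Gamma_1\subset\cD$. If $\Gamma_j\subset\cD$,
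the claim shows that $\theta_j\in\cD$, and so $\Gamma_{j+1}\subset\cD$. Hence
$Y'\cong Y_{\Gamma_s}$ with $\Gamma_s\subset\cD$.

Next we prove that the assignment is injective. For generic $w\in\cD$, let
$U\subset Y_w$ be the open set where the tuple $(A_i)$ is irreducible. By
Lemma \ref{lem:stable} and its proof, $U$ consists of all irreducible filtered
tuples of dimension $\alpha$. So $U$ and the line bundles $L_\zeta|_U$ do not
depend on $w$. By Lemma \ref{lem:exist} (1) and (\ref{eq:gap}), the reducible
locus has codimension at least four in $X$. A symplectic resolution is
semismall \cite[Lemma 2.11]{Kaledin}. Hence $Y_w\setminus U$ has codimension
at least two, and $Y_w$ is the $\Proj$ of the section ring of a multiple of
$L_w|_U$.

Suppose that $Y:=Y_w\cong Y_{w'}$ for generic $w,w'\in\cD$ with
$\ell_J(w)<0<\ell_J(w')$. An isomorphism over $X$ is the identity on $U$. So
both $L_w$ and $L_{w'}$ are ample on $Y$. Let $w^0$ be the point of the
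segment $[w,w']$ with $\ell_J(w^0)=0$. Then $L_{w^0}$ is ample on $Y$. So is
$L_{w^1}$ for a generic $w^1\in\cD$ sufficiently close to $w^0$, which we
choose with $\ell_J(w^1)<0$. It follows that $Y\cong Y_{w^1}$, and that
$L_{w^0}$ is ample on $Y_{w^1}$.

On the other hand, Lemmas \ref{lem:exist} (1) and \ref{lem:stable} (1) give
$w^0$-stable modules $M'$ and $M''$ of dimensions $\gamma_J$ and
$\alpha-\gamma_J$. These two vectors are different, so there is no nonzero
homomorphism between $M'$ and $M''$ in either direction. In this situation
\cite[Theorem 1.6]{CBS} gives
\[
 \dim\Ext^1(M'',M')=p(\alpha)-p(\gamma_J)-p(\alpha-\gamma_J)+1\geq3.
\]
A non-split extension of $M''$ by $M'$ is $w^0$-semistable, and $M'$ is its
only nonzero proper submodule on which $w^0$ vanishes. So it is $w^1$-stable.
Non-proportional classes give non-isomorphic modules, and all these modules
define the same point of $\cM_{w^0}$. Thus $Y_{w^1}\to Y_{w^0}$ contracts a
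curve. By (\ref{eq:ample}), this contradicts the ampleness of $L_{w^0}$.
\end{proof}

\begin{Remark}
Let $r=2$ and write $(w_{i1},w_{i2})=(-u_i,u_i)$. If all $\xi_{ij}=1$, we get
the chambers of the hyperplanes $\sum\pm u_i=0$ in the positive orthant. These
also index the projective crepant resolutions of the affine hyperpolygon space
(cf.\ \cite{BCRSW}).

Suppose instead that $n\geq6$ is even and that each $A_i$ has eigenvalues
$\pm\sqrt{-1}$. Then $\cD=\R^n$, and the hyperplanes are
$\sum\varepsilon_iu_i=0$ with $\varepsilon_i=\pm1$ and
$\sum\varepsilon_i\equiv0\pmod4$. There are $N=2^{n-2}$ of them, one for each
reducible point of $X$. For generic $w$, the resolutions $Y_w$ and $Y_{-w}$
are isomorphisms away from these points. They differ over each of them,
because $L_w$ is ample on the first and anti-ample on the second. Choosing one
of the two near each point and gluing, we get $2^N$ proper symplectic
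resolutions. By Theorem \ref{thm:count}, at most $(N+1)^n\leq2^{n^2}$ of them
are projective.
\end{Remark}

\end{document}
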